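\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for distance evolutions]{A short proof of the distance evolution theorem for preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

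\begin{document}

\begin{abstract}
Sample two vertices from a preferential attachment graph with power-law exponent $\tau\in(2,3)$ and i.i.d.\ edge weights, and let the graph keep growing. Jorritsma and Komj\'athy showed that the distance between the two vertices follows an explicit deterministic curve at all later times, up to a tight error under a mild condition on the weights. We give a short, self-contained proof that treats the fixed-outdegree and the variable-outdegree model together. The lower bound rests on one inequality for one test function. The upper bound rests on a core that is grown outwards from the vertex of largest degree. For arbitrary weights, the proof also replaces the factor $1+o(1)$ in the known upper bound by an additive error that is logarithmic in the main term.
\end{abstract}

\maketitle

\section{Introduction}
Measurements of the Internet in the late 1990s found heavy-tailed degrees and few hops between routers \cite{FFF}. Preferential attachment models (PAMs) reproduce both features. Because they describe a growing network, they also let us follow a fixed pair of vertices through time and ask:
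\begin{itemize}
\item How far apart are two typical vertices at the moment they are sampled?
\item How quickly do the shortcuts created by later vertices bring them together?
\end{itemize}
Jorritsma and Komj\'athy \cite{JK22} answered both questions, up to a bounded error, when the degrees have infinite variance. The purpose of this paper is to give a simpler proof of their theorem.

In a PAM the vertices $1,2,\dots$ arrive one at a time, and each newcomer sends edges to earlier vertices with probabilities that are affine in their degrees. We write $\PA_t$ for the graph on the first $t$ vertices and $\tau$ for the power-law exponent of its degrees. Section~\ref{sec:model} defines the two versions that we consider. Let $u_t,v_t$ be \emph{typical vertices}, that is, independent uniform vertices of $\PA_t$, and let $d_G^{(t')}(u_t,v_t)$ be their graph distance in $\PA_{t'}$. Let $\CE_t$ be the event that they lie in the same component of $\PA_t$. For $t'\ge t\ge3$ put
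\begin{equation}\label{eq:K}
K_{t,t'}:=\bigg(2\bigg\lfloor\frac{\log\log t-\log(\log(t'/t)\vee1)}{|\log(\tau-2)|}\bigg\rfloor\bigg)\vee1 .
\end{equation}

\begin{theorem}[Graph-distance evolution {\cite[Theorem 1.1]{JK22}}]\label{thm:graph}
Let $\tau\in(2,3)$. Conditionally on $\CE_t$, the random variables
\[
\sup_{t'\ge t}\big|d_G^{(t')}(u_t,v_t)-2K_{t,t'}\big|,\qquad t\ge3,
\]
form a tight sequence.
\end{theorem}

This is the case of unit weights in the main result, Theorem~\ref{thm:main}, which allows any non-negative edge-weight distribution.

\subsection{Literature perspectives on PAMs}
\subsubsection{Distances at a single time}
The fixed-outdegree model goes back to \cite{BBCS,BR}, and the variable-outdegree model to \cite{DM09}. For $\tau\in(2,3)$, Dommers, van der Hofstad and Hooghiemstra \cite{DHH} proved the upper bound $(4+o(1))\log\log t/|\log(\tau-2)|$ on typical distances. They pass through layers of vertices of increasing degree, as in \cite{CL,NR}, and join consecutive layers by young \emph{connector} vertices. Dereich, M\"onch and M\"orters \cite{DMM12} proved the matching lower bound by truncated path counting. Diameters are treated in \cite{CGH}, weighted distances in \cite{JK20}, and the regime $\tau>3$ in \cite{HZ}. See \cite[Chapter 8]{H24} for a textbook account, and \cite{MS} for a recent use of path counting and connectors.

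\subsubsection{Distances over time}
The only earlier proof of the evolution theorem that we know is the one in \cite{JK22}. Its lower bound splits paths at their newest vertex, which leads to four recursively defined sequences and to estimates on their convolutions. A second argument, about the sizes of neighbourhoods, then handles the weights. Its upper bound glues five path segments. Along the way it imports path probabilities from \cite{DMM12}, the analysis of a recursion from \cite{CGH}, the first segment from \cite{DHH,Monch}, the diameter of the inner core from \cite{Bol,DHH}, and several estimates from \cite{JK20}. The proof below uses no earlier result on random graphs.

\subsection{Methodology}
Put $r=(\tau-2)^{-1/2}$. Distances decrease in time, and the target curve changes by a bounded amount between the times $t\exp(r^i)$ and $t\exp(r^{i+1})$. It therefore suffices to prove bounds at single times whose error probabilities are summable in $i$. This reduction is used in \cite{JK22} for the upper bound and for the passage from graph distances to weighted distances. We use it throughout, which removes the need to split paths at their newest vertex.

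For the lower bound we count truncated paths as in \cite{DMM12}, but we give a path in $\PA_n$ that ends in $x$ the value
\[
\varphi(x)=(n/x)^\theta,\qquad \theta=\sqrt{\gamma(1-\gamma)},\qquad\gamma=1/(\tau-1).
\]
With this exponent the recursions collapse into one scalar inequality, which has the correct growth rate $r$ and is solved in closed form. The same count excludes light edges, so the weights need no separate argument. The device is a version of the Schur test. Related functions of the birth times appear in \cite{DMM17,DM13}.

For the upper bound we use the layers and connectors of \cite{DHH}, and we select light connectors as in \cite{JK20}. We build the layers from the top down, starting from a single vertex. This gives a large set of small diameter, and no inner core has to be crossed. To lead a typical vertex to this set we use a sprinkling argument in time (for sprinkling in PAMs, compare \cite{HM,JK20}). Either the component of the vertex is at some moment so light that it stops growing, or its chances of being joined to the set add up like a harmonic series. The elementary estimates on the models are proved with martingales of the kind used by M\'ori \cite{Mori}.

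\subsection*{Organisation}
Section~\ref{sec:model} defines the models and states the main result. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper bound. The appendix proves the four estimates that use the definition of the models.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and $\wedge,\vee$ for minimum and maximum. Positive constants $c,C$ may change from line to line. They depend only on the model and on the law of the weights. All paths are self-avoiding.

\section{Model definition and general results}\label{sec:model}
In both models $\PA_1$ is a single vertex without edges, and vertex $n\ge2$ sends edges to $[n-1]$. For a parameter $a>0$, the \emph{mass} $W(x)$ of a vertex $x$ is $a$ plus its current indegree. We write $W_n(x)$ for the mass in $\PA_n$, and $W_n(A)=\sum_{x\in A}W_n(x)$.

\begin{definition}[Fixed outdegree, FPA]
Let $m\ge2$, $\delta\in(-m,0)$ and $a=m+\delta$. Vertex $n$ sends $m$ edges, one after another. Given the past, the $j$-th edge goes to $x<n$ with probability $W(x)/Z_{n,j}$, where $Z_{n,j}=(n-2)(2m+\delta)+j-1+a$. Here $\tau=3+\delta/m$.
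\end{definition}

\begin{definition}[Variable outdegree, VPA]
Let $\gamma\in(1/2,1)$, $\beta\in(0,1]$ and $a=\beta/\gamma$. Given $\PA_{n-1}$, vertex $n$ sends an edge to each $x<n$ independently with probability $\gamma W_{n-1}(x)/n$. This is the attachment rule $f(k)=\gamma k+\beta$. Here $\tau=1+1/\gamma$.
\end{definition}

In both models we set
\[
\gamma=\frac1{\tau-1}\in(1/2,1),\qquad \rho=\frac{\gamma}{1-\gamma}=\frac1{\tau-2}>1,\qquad r=\sqrt\rho .
\]
Each edge receives, when it is created, an independent copy of a random variable $L\ge0$ as its \emph{weight}. Let $\CF_n$ be the $\sigma$-field generated by the weighted graph up to time $n$. The typical vertices are independent of the weighted graph process.

\begin{definition}[Distances]
The weighted distance $d_L^{(n)}(x,y)$ is the least total weight of a path from $x$ to $y$ in $\PA_n$, and is infinite if there is no such path. For sets, $d_L^{(n)}(A,A')$ is the least distance between a vertex of $A$ and a vertex of $A'$, and $\diam_L^{(n)}(A)$ is the largest distance between two vertices of $A$.
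\end{definition}

Let $F_L^{(-1)}(q)=\inf\{x:\P(L\le x)\ge q\}$ for $q\in(0,1)$, so that
\begin{equation}\label{eq:quantile}
\P\big(L<F_L^{(-1)}(q)\big)\le q\le\P\big(L\le F_L^{(-1)}(q)\big).
\end{equation}
Let $b$ be the minimum of the support of $L$, and write $K_t=K_{t,t}$. Define
\[
g(k):=F_L^{(-1)}\big(\exp(-r^k)\big),\qquad \CQ(i,j]:=\sum_{i<k\le j}g(k),\qquad Q_{t,t'}:=\CQ(K_t-K_{t,t'},K_t],
\]
where an empty sum is zero. The function $g$ is nonincreasing and $b\le g(k)\le g(0)<\infty$ for $k\ge0$. Hence moving an endpoint of $\CQ(i,j]$ by one changes it by at most $g(0)$. Finally, let
\[
I_2(L):=\sum_{k\ge1}\frac1k F_{L-b}^{(-1)}\big(\exp(-\re^k)\big),\qquad
\Delta(x):=\sum_{p\ge1}\big(g(2^p)-b\big)\wedge\big(2^{-p}x\big),\quad x\ge0 .
\]

\begin{theorem}[Main result]\label{thm:main}
Consider FPA or VPA with $\tau\in(2,3)$, and any weight distribution $L\ge0$. There is a constant $C_\tau$ with the following property. For every $\eps>0$ there is $M$ such that, for all $t\ge3$,
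\begin{equation}\label{eq:main}
\P\Big(\forall t'\ge t:\ -M\le d_L^{(t')}(u_t,v_t)-2Q_{t,t'}\le C_\tau\Delta(Q_{t,t'})+M\ \Big|\ \CE_t\Big)\ge1-\eps .
\end{equation}
In particular, conditionally on $\CE_t$:
\begin{enumerate}
\item[(i)] if $I_2(L)<\infty$, then $\sup_{t'\ge t}|d_L^{(t')}(u_t,v_t)-2Q_{t,t'}|$, $t\ge3$, is a tight sequence;
\item[(ii)] for any $L$ and all $\xi,\eps>0$ there is $M$ such that, with probability at least $1-\eps$,
\[
2Q_{t,t'}-M\le d_L^{(t')}(u_t,v_t)\le2(1+\xi)Q_{t,t'}+M\qquad\text{for all }t'\ge t .
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the two assertions of \cite[Theorem 2.5]{JK22}. They follow from \eqref{eq:main} as follows. Splitting the sum defining $\Delta$ at $2^p=x$ gives $\Delta(x)\le g(0)\log_2(1+x)+2$, which proves (ii). The function $\chi(x)=F_{L-b}^{(-1)}(\exp(-\re^x))$ is nonincreasing, and $g(k)-b=\chi(k\log r)$. If $I_2(L)<\infty$, then $\sum_p\chi(2^p)<\infty$ by Cauchy condensation, and so $\sum_p\chi(2^p\log r)<\infty$. Thus $\Delta$ is bounded, which proves (i). For $L\equiv1$ we have $\Delta\equiv0$ and $Q_{t,t'}=K_{t,t'}$, which gives Theorem~\ref{thm:graph}.

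\begin{remark}[Two necessary conventions]
The conditions $m\ge2$ and $\CE_t$ are not written in the statement in \cite{JK22}, but it cannot hold without them. For $m=1$ the graph is a tree, so distances never change. In VPA, $u_t$ is isolated in $\PA_t$ with probability bounded away from zero, and then its distance to every other vertex is infinite. FPA is always connected, so there the conditioning has no effect.
\end{remark}

The bound \eqref{eq:main} follows from Propositions~\ref{prop:lower} and~\ref{prop:upper} below when $t$ is large. Finitely many remaining values of $t$ are covered by increasing $M$, because $Q_{t,t'}\le K_tg(0)$ and $d_L^{(t')}(u_t,v_t)\le d_L^{(t)}(u_t,v_t)<\infty$ on $\CE_t$.

Both propositions use the following discretisation of time. For large $t$ we have $r^{K_t}\le\log t<r^{K_t+2}$. For $t'\ge t$, let $\iota(t')$ be the least integer $i\ge0$ with $t'\le t\exp(r^i)$. By \eqref{eq:K}, the numbers $K_t-K_{t,t'}$ and $\iota(t')\wedge K_t$ differ by at most $3$. Hence, for large $t$,
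\begin{equation}\label{eq:grid}
\big|Q_{t,t'}-\CQ(\iota(t'),K_t]\big|\le3g(0)\qquad\text{for all }t'\ge t .
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}
\begin{proposition}[Lower bound]\label{prop:lower}
For every $\eps>0$ there is $M$ such that, for large $t$,
\[
\P\big(\exists t'\ge t:\ d_L^{(t')}(u_t,v_t)<2Q_{t,t'}-M\big)\le\eps .
\]
\end{proposition}

\subsection{A test function for path counting}
The only property of the models needed in this section is the following form of the condition $\PA(\gamma)$ of \cite{DMM12}. It is proved in Appendix~\ref{app:lower}.

\begin{lemma}[Path counts]\label{lem:paths}
There is $\nu>0$ such that the following holds with $p(x,y):=\nu(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$. For distinct vertices $\pi=(\pi_0,\dots,\pi_k)$, the expected number of paths with vertex sequence $\pi$, counting parallel edges separately, is at most $p(\pi):=\prod_{l=1}^kp(\pi_{l-1},\pi_l)$.
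\end{lemma}

Fix $n$. Let $\theta=\sqrt{\gamma(1-\gamma)}$ and $\varphi(x)=(n/x)^\theta$, so that $\varphi\ge1$ on $[n]$. The exponent is chosen so that
\[
\gamma=\theta r\qquad\text{and}\qquad1-\gamma=\theta/r .
\]
In particular $1-\gamma<\theta<\gamma$.

\begin{lemma}[One step]\label{lem:step}
There is a constant $C_1\ge1$ such that, whenever $x\in[n]$ and $\varphi(x)^r\le\Lambda$,
\[
\sum_{y\in[n]}p(x,y)\big(\varphi(y)\wedge\Lambda\big)\le C_1\Lambda^{1-1/r}\varphi(x).
\]
\end{lemma}

\begin{proof}
Since $\theta<\gamma$, the terms with $y\ge x$ contribute at most
\[
\nu x^{-\gamma}n^\theta\sum_{y\le n}y^{\gamma-1-\theta}\le C(n/x)^\gamma=C\varphi(x)^r\le C\Lambda^{1-1/r}\varphi(x).
\]
Let $\ell=n\Lambda^{-1/\theta}$, the point where $\varphi$ equals $\Lambda$. Since $\gamma<1<\gamma+\theta$, the terms with $y<x$ contribute at most
\[
\nu x^{\gamma-1}\int_0^\infty y^{-\gamma}\big((n/y)^\theta\wedge\Lambda\big)\,\mathrm dy=Cx^{\gamma-1}\Lambda\ell^{1-\gamma}=C\Lambda^{1-1/r}\varphi(x)^{1/r}\le C\Lambda^{1-1/r}\varphi(x).\qedhere
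\]
\end{proof}

\subsection{The weighted distance at a single time}
\begin{lemma}\label{lem:static}
There is $C$ such that, for large $n$, all distinct $u,v\in[n]$ and all integers $j\ge0$,
\[
\P\big(d_L^{(n)}(u,v)<2\CQ(j,K_n]-C\big)\le C\Big(\frac n{u\wedge v}\Big)^\theta\exp(-r^j).
\]
\end{lemma}

\begin{proof}
Define thresholds
\[
\Lambda_k:=(2C_1)^{-r/(r-1)}\exp(r^{j+k}),\qquad\text{so that}\qquad\Lambda_{k+1}^{1/r}=2C_1\Lambda_k .
\]
Put $\zeta=\varphi(u\wedge v)/\Lambda_0$. We show that the probability is at most $C\zeta$, so we may assume $\zeta\le1$. Then $1\le\Lambda_0\le\Lambda_1\le\cdots$.

\emph{Counting paths.} Call a sequence $\pi=(\pi_0,\dots,\pi_k)$ of distinct vertices of $[n]$ \emph{admissible} if $\varphi(\pi_l)\le\Lambda_l$ for all $l<k$. Let
\[
z_k:=\sum_\pi p(\pi)\big(\varphi(\pi_k)\wedge\Lambda_k\big),
\]
summed over the admissible sequences with $k$ steps that start in $u$. Such a sequence has an admissible extension only if $\varphi(\pi_k)\le\Lambda_k\le\Lambda_{k+1}^{1/r}$. Lemma~\ref{lem:step} with $\Lambda=\Lambda_{k+1}$ therefore gives $z_{k+1}\le C_1\Lambda_{k+1}^{1-1/r}z_k$. In other words, $z_{k+1}/\Lambda_{k+1}\le z_k/(2\Lambda_k)$. As $z_0\le\zeta\Lambda_0$, we obtain
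\begin{equation}\label{eq:z}
z_k\le2^{-k}\zeta\Lambda_k\qquad\text{for all }k\ge0.
\end{equation}
The same holds for sequences that start in $v$.

\emph{Old vertices and light edges.} Call a path $(\pi_0,\dots,\pi_k)$ in $\PA_n$ \emph{good} if, for every $l\in[k]$, we have $\varphi(\pi_l)\le\Lambda_l$ and the $l$-th edge has weight at least $g(j+l)$. Suppose that some path from $u$ is not good, and take a shortest one, of length $k\ge1$. It is admissible, and either $\varphi(\pi_k)>\Lambda_k$ or its last edge is lighter than $g(j+k)$. By Lemma~\ref{lem:paths}, the expected number of admissible paths of the first kind is at most $z_k/\Lambda_k$. For the second kind it is at most $z_k\exp(-r^{j+k})\le z_k/\Lambda_k$, by \eqref{eq:quantile} and because $\varphi\wedge\Lambda_k\ge1$. Summing \eqref{eq:z} over $k$, we find that all paths from $u$ and all paths from $v$ are good with probability at least $1-4\zeta$.

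\emph{Short connections.} Fix an integer $j_0$ with $r^{j_0}\ge2+1/\theta$, and put $\kappa=K_n-j-j_0$. If $\kappa\le0$, the lemma holds trivially with $C\ge2j_0g(0)$. So let $\kappa\ge1$, and note that $\Lambda_\kappa^{2+1/\theta}\le\exp(r^{K_n})\le n$.

Suppose that all paths from $u$ and $v$ are good. A path from $u$ to $v$ with at most $2\kappa$ edges then consists of two admissible paths of length at most $\kappa$, one from $u$ and one from $v$, and an edge between their endpoints $x$ and $y$. These endpoints satisfy $\varphi(x)\vee\varphi(y)\le\Lambda_\kappa$, so $p(x,y)\le\nu/(x\wedge y)\le\nu\Lambda_\kappa^{1/\theta}/n$. By Lemma~\ref{lem:paths} and \eqref{eq:z}, the expected number of paths of this form is at most
\[
(2\zeta\Lambda_\kappa)^2\,\nu\Lambda_\kappa^{1/\theta}/n\le4\nu\zeta .
\]
Hence, with probability at least $1-C\zeta$, every path from $u$ to $v$ has more than $2\kappa$ edges and is good when read from either end. Its first $\kappa$ and last $\kappa$ edges then weigh at least $2\CQ(j,j+\kappa]\ge2\CQ(j,K_n]-2j_0g(0)$ in total.
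\end{proof}

\subsection{Extension to all times}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t_i=\lfloor t\exp(r^i)\rfloor$ for $i\ge0$. Apply Lemma~\ref{lem:static} with $n=t_i$ and $j=i+i_0$, where $i_0$ is chosen below. We have $K_{t_i}\ge K_t$ and $\E[(t/u_t)^\theta]\le1/(1-\theta)$. Therefore
\[
\P\big(\exists i\ge0:\ d_L^{(t_i)}(u_t,v_t)<2\CQ(i+i_0,K_t]-C\big)\le\frac1t+C\sum_{i\ge0}\exp\big(\theta r^i-r^{i+i_0}\big),
\]
where $1/t$ accounts for $u_t=v_t$. This is at most $\eps$ when $i_0$ and $t$ are large. Outside this event, let $t'\ge t$ and $i=\iota(t')$. Then $t'\le t_i$, so by \eqref{eq:grid},
\[
d_L^{(t')}(u_t,v_t)\ge d_L^{(t_i)}(u_t,v_t)\ge2Q_{t,t'}-2(i_0+3)g(0)-C.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
Let $J$ be the least integer with $\rho^J>2$. Put $C_\tau=4J$ and $\Phi(x)=2x+C_\tau\Delta(x)$. The function $\Phi$ is nondecreasing and Lipschitz.

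\begin{proposition}[Upper bound]\label{prop:upper}
We have $\inf_t\P(\CE_t)>0$. Moreover, for every $\eps>0$ there is $M$ such that, for large $t$,
\[
\P\big(\CE_t\text{ holds and }\exists t'\ge t:\ d_L^{(t')}(u_t,v_t)>\Phi(Q_{t,t'})+M\big)\le\eps .
\]
\end{proposition}

\subsubsection*{Outline of the proof}
Step 1 lists three estimates on the models. Step 2 builds, for each $i$, a \emph{core} that carries a fraction of order $\exp(-Br^i)$ of the mass and has diameter at most $\Phi(\CQ(i,K_n])$. Step 3 shows that a bounded neighbourhood of a typical vertex is close to a core at time $t$, unless the component of the vertex is small. In Step 4 the mass of this neighbourhood grows, so that it reaches smaller and smaller cores as time passes.

\subsection*{Step 1. Mass and connectors}
The next three lemmas are variants of estimates in \cite{DHH,JK22}. They are proved in Appendix~\ref{app:upper}.

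\begin{lemma}[Growth of mass]\label{lem:growth}
There are $c_0,C>0$ such that, for every $\ell\ge1$ and every nonempty $\CF_\ell$-measurable set $A\subseteq[\ell]$,
\[
\P\big(\exists n\ge\ell:\ W_n(A)<c_0(n/\ell)^\gamma W_\ell(A)\ \big|\ \CF_\ell\big)\le C/W_\ell(A).
\]
\end{lemma}

\begin{lemma}[Heavy vertices]\label{lem:heavy}
Let $H_n(s)=\{x\in[n]:W_n(x)\ge s\}$. There are $c_1,C>0$ such that, for all $n,s\ge1$,
\[
\P\big(W_n(H_n(s))<c_1ns^{-1/\rho}\big)\le Cs^{1/\gamma}/n .
\]
\end{lemma}

For $q\in(0,1)$, a vertex is a \emph{$q$-connector} of two sets if it sends an edge of weight at most $F_L^{(-1)}(q)$ to each of them.

\begin{lemma}[Connectors]\label{lem:conn}
Let $A,A'\subseteq[z-1]$ be $\CF_{z-1}$-measurable and let $\alpha,\alpha'\in(0,1]$. The following hold conditionally on $\CF_{z-1}$.
\begin{enumerate}
\item[(a)] Vertex $z$ sends an edge to $A$ with probability at most $CW_{z-1}(A)/z$. If $W_{z-1}(A)\ge\alpha z$, this probability is at least $c\alpha$.
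\item[(b)] If $A\cap A'=\varnothing$, $W_{z-1}(A)\ge\alpha z$ and $W_{z-1}(A')\ge\alpha'z$, then $z$ is a $q$-connector of $A$ and $A'$ with probability at least $c\alpha\alpha'q^2$.
\end{enumerate}
\end{lemma}

Masses never decrease, so a lower bound on a mass at one time may be used in Lemma~\ref{lem:conn} at all later times.

\subsection*{Step 2. Building the core}
\begin{lemma}[Core]\label{lem:core}
There are constants $B,c,i_*,n_*>0$ such that, for all integers $i\ge i_*$ and $n\ge n_*$, there is an $\CF_{2n}$-measurable set $G=G(i,n)\subseteq[n]$ with
\[
\diam_L^{(2n)}(G)\le\Phi\big(\CQ(i,K_n]\big)\qquad\text{and}\qquad\P\big(W_n(G)<n\exp(-Br^i)\big)\le2\re^{-i}+n^{-c}.
\]
\end{lemma}

\begin{proof}
\emph{Parameters.} List the positive integers in nondecreasing order, writing each of $1,2,4,8,\dots$ exactly $J+1$ times and every other integer once. Call this list $j_1,j_2,\dots$. Then $k/(J+1)\le j_k\le k$. Exactly $2^p+J$ terms lie in $[2^p,2^{p+1})$, and they satisfy $k-j_k\ge Jp$. Hence
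\[
D:=\sum_{k\ge1}\rho^{j_k-k}\le\sum_{p\ge0}(2^p+J)\rho^{-Jp}<\infty .
\]
This summability is the purpose of the repetitions. Fix $\xi\in(0,1/\rho]$ so small that $\gamma':=\frac12+(4D+3)\xi<\gamma$. Let $N\ge0$ be the largest integer with $r^i\rho^N\le\xi\log n$, and let $N=0$ if there is none. Note that $i+2N\le K_n$ if $N\ge1$. Put $y_N=\frac12\log n$ and, for $k=N,\dots,1$,
\[
w_k:=r^i\rho^{j_k},\qquad s_k:=\exp(y_k+3w_k),\qquad y_{k-1}:=(y_k+4w_k)/\rho .
\]
Solving the recursion gives
\[
y_k=\rho^{k-N}y_N+4\sum_{l=k+1}^N\rho^{k-l}w_l\le\tfrac12\rho^{k-N}\log n+4Dr^i\rho^k .
\]
By the choice of $N$ and $\xi$, it follows that
\begin{equation}\label{eq:y}
y_0\le Br^i\quad\text{with }B:=\rho/(2\xi)+4D,\qquad\text{and}\qquad s_k\le n^{\gamma'}\quad\text{for }k\in[N].
\end{equation}

\emph{Construction.} Let $I_k$ be the set of integers in $(n+2^{-k}n,\,n+2^{1-k}n]$. The windows $I_N,\dots,I_1$ follow each other in time and end at $2n$. Since $N=O(\log\log n)$, we have $|I_k|\ge2^{-k-1}n$ for $k\in[N]$ and large $n$. Let $G_N$ consist of the oldest vertex of maximal mass in $\PA_n$. For $k=N,\dots,1$, let
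\[
G_{k-1}:=\big\{x\in H_n(s_k):\ x\in G_k,\text{ or }I_k\text{ contains an $\re^{-w_k}$-connector of $\{x\}$ and $G_k$}\big\}.
\]
Then $G_k$ is determined before the window $I_k$ begins. We take $G=G_0$.

\emph{Mass.} By Lemma~\ref{lem:heavy} and \eqref{eq:y}, the following $\CF_n$-measurable event fails with probability at most $C(N+1)n^{\gamma'/\gamma-1}\le n^{-c}$:
\[
H_n(\sqrt n)\ne\varnothing,\qquad\text{and}\qquad W_n(H_n(s_k))\ge c_1ns_k^{-1/\rho}\quad\text{for all }k\in[N].
\]
We work on this event and show, by downward induction, that $W_n(G_k)\ge n\re^{-y_k}$ with high probability. This holds for $k=N$.

Condition on the weighted graph just before $I_k$, and suppose that the bound holds for $k$. Let $x\in H_n(s_k)\setminus G_k$. Apply Lemma~\ref{lem:conn}(b) with $\alpha=s_k/(2n)$ and $\alpha'=\re^{-y_k}/2$. Given its past, each vertex of $I_k$ is an $\re^{-w_k}$-connector of $\{x\}$ and $G_k$ with probability at least $cs_k\re^{-y_k-2w_k}/n=c\re^{w_k}/n$. So $x\notin G_{k-1}$ has conditional probability at most
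\[
\exp\big(-c2^{-k}\re^{w_k}\big)\le\re^{-i-k}.
\]
The last inequality holds for $i_*$ large, because $w_k\ge r^{(i+k)/(J+1)}$. By Markov's inequality, $G_{k-1}$ carries at least half of the mass $W_n(H_n(s_k))$, except with conditional probability $2\re^{-i-k}$. In that case, again for $i_*$ large,
\[
W_n(G_{k-1})\ge\tfrac12c_1ns_k^{-1/\rho}=\tfrac12c_1\re^{w_k/\rho}\,n\re^{-y_{k-1}}\ge n\re^{-y_{k-1}}.
\]
Summing the error probabilities over $k$ and using \eqref{eq:y} proves the bound on $W_n(G)$.

\emph{Diameter.} Write $Q=\CQ(i,K_n]$. Since $F_L^{(-1)}(\re^{-w_k})=g(i+2j_k)$, every vertex of $G_{k-1}$ is within distance $2g(i+2j_k)$ of $G_k$ in $\PA_{2n}$. The terms $j_1,\dots,j_N$ are taken from one copy of $[N]$ and $J$ further copies of each power of two in $[N]$. As $g-b\ge0$, every vertex of $G$ is therefore within distance
\[
\sum_{k=1}^N2g(i+2j_k)\le\sum_{j=1}^N2g(i+2j)+2J\sum_{p\ge1:\,2^p\le2N}\big(g(i+2^p)-b\big)
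\]
of the single vertex in $G_N$. Now use that $g$ is nonincreasing. The first sum on the right is at most $\CQ(i,i+2N]\le Q$. In the second sum, $g(i+2^p)\le g(2^p)$ and $g(i+2^p)\le2^{-p}\CQ(i,i+2^p]\le2^{-p}Q$. So the right-hand side is at most $Q+2J\Delta(Q)=\Phi(Q)/2$.
\end{proof}

\subsection*{Step 3. Reaching the core at time $t$}
Fix an integer $R$. We grow a \emph{seed} around a vertex $u$, starting from $\{u\}$. At each time $n\ge u$, as long as the seed has fewer than $R$ vertices and has a neighbour outside it in $\PA_n$, we add the oldest such neighbour. Let $S_n(u)$ be the result. These sets increase with $n$, are connected in $\PA_n$, and do not depend on the weights. If $|S_n(u)|<R$, then $S_n(u)$ is the whole component of $u$ in $\PA_n$.

\begin{lemma}[Reaching a set of linear mass]\label{lem:reach}
For $\eps\in(0,1/2)$ and $\alpha\in(0,1]$ there is $R_0$ such that the following holds for all $R\ge R_0$ and large $t$. Let $u\le(1-\eps)t$, and let $G\subseteq[\lfloor t/2\rfloor]$ be $\CF_{\lfloor t/2\rfloor}$-measurable. Then
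\[
\P\Big(W_{\lfloor t/2\rfloor}(G)\ge\alpha t,\ \ |S_t(u)|=R,\ \ d_L^{(t)}(S_t(u),G)>2g(0)\Big)\le C\eps,
\]
where $C$ does not depend on $\eps$, $\alpha$ or $R$.
\end{lemma}

\begin{proof}
Write $S_n=S_n(u)$. Let $\eta\in(0,\eps)$ be chosen below, and take $R_0>\eps/(a\eta)$. Let $I$ be the set of integers in $[(1-\eps)t,(1-\eta)t]$, and define the stopping time
\[
\sigma:=\inf\Big\{n\in I:\ W_n(S_n)\le\frac{\eps t}{t-n}\Big\}.
\]

Suppose that $\sigma<\infty$. Then $a|S_\sigma|\le\eps/\eta<aR$, so $S_\sigma$ is a whole component of $\PA_\sigma$. For $|S_t|=R$, one of the $t-\sigma$ later vertices must send an edge to $S_\sigma$. Until this happens the mass of $S_\sigma$ does not change. By Lemma~\ref{lem:conn}(a) and $\sigma\ge t/2$, the conditional probability that it happens is at most
\[
(t-\sigma)\cdot\frac Ct\cdot\frac{\eps t}{t-\sigma}=C\eps .
\]

It remains to treat $\sigma=\infty$. On the event in the lemma, $S_n\cap G=\varnothing$ for all $n\in I$, and no vertex $n+1$ with $n\in I$ is an $\re^{-1}$-connector of $S_n$ and $G$. On the other hand, suppose that $n\in I$, $n<\sigma$, $S_n\cap G=\varnothing$ and $W_n(G)\ge\alpha t$. Then, by Lemma~\ref{lem:conn}(b), vertex $n+1$ is such a connector with conditional probability at least $c\alpha\eps/(t-n)$. So this case has probability at most
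\[
\exp\Big(-c\alpha\eps\sum_{n\in I}\frac1{t-n}\Big)\longrightarrow(\eta/\eps)^{c\alpha\eps}\qquad\text{as }t\to\infty .
\]
Choose $\eta$ so that the limit is less than $\eps$.
\end{proof}

\subsection*{Step 4. Gluing the pieces}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\eps\in(0,1/4)$. It suffices to bound the probability in the proposition by $C\eps$. Choose an integer $i_0\ge i_*$ so large that $\sum_{i\ge i_0}\re^{-i}\le\eps$, and put $\alpha=\exp(-Br^{i_0})/5$. Choose $R\ge R_0(\eps,\alpha)$ with $R\ge1/\eps$ and $c_0aR\ge1$. Choose $M_1$ such that the sum of $R$ independent copies of $L$ exceeds $M_1$ with probability at most $\eps$. Let $t$ be large, and let $S$ stand for either of the seeds $S_t(u_t)$ and $S_t(v_t)$. Each of the following statements fails with probability at most $C\eps$.
\begin{enumerate}
\item $u_t\vee v_t\le(1-\eps)t$.
\item If $\CE_t$ holds, then $|S|=R$. Indeed, the chance that $v_t$ falls in the component of $u_t$ while this component has fewer than $R$ vertices is at most $R/t$.
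\item $\diam_L^{(t)}(S)\le M_1$. Indeed, $S$ is spanned by fewer than $R$ edges, which can be chosen without looking at the weights.
\item If $|S|=R$, then $W_n(S)\ge(n/t)^\gamma$ for all $n\ge t$. This is Lemma~\ref{lem:growth}, since $W_t(S)\ge aR$.
\end{enumerate}
From now on we consider outcomes in $\CE_t$ that satisfy these four statements.

\emph{Time $t$.} Let $G^*=G(i_0,\lfloor t/4\rfloor)$. By Lemma~\ref{lem:core}, $W_{\lfloor t/2\rfloor}(G^*)\ge\alpha t$ except with probability $2\eps+o(1)$. By Lemma~\ref{lem:reach}, both seeds are then within distance $2g(0)$ of $G^*$ in $\PA_t$, except with probability $C\eps$. In that case
\begin{equation}\label{eq:time-t}
d_L^{(t)}(u_t,v_t)\le\Phi\big(\CQ(i_0,K_t]\big)+2M_1+4g(0).
\end{equation}

\emph{Later times.} For $i_0\le i\le K_t$, let $n_i=\lceil t\exp((B+1)r^i/\gamma)\rceil$ and $G^i=G(i,n_i)$. Condition on $\CF_{2n_i}$ and the two typical vertices, and suppose that
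\[
W_{n_i}(S)\ge\exp((B+1)r^i),\qquad W_{n_i}(G^i)\ge n_i\exp(-Br^i).
\]
The first bound is given by statement (4), and the second fails with probability at most $2\re^{-i}+t^{-c}$. If $S\cap G^i=\varnothing$, then by Lemma~\ref{lem:conn}(b) each vertex in $(2n_i,3n_i]$ is, given its past, an $\re^{-1}$-connector of $S$ and $G^i$ with probability at least $c\exp(r^i)/n_i$. So $d_L^{(3n_i)}(S,G^i)\le2g(0)$ except with probability $\exp(-c\exp(r^i))\le C\re^{-i}$. Summed over $i$, all these error probabilities are at most $C\eps+K_tt^{-c}=C\eps+o(1)$.

Since $r^i\le\log t$, we have $\log n_i\le C\log t$ and hence $K_{n_i}\le K_t+C$. As $\Phi$ is Lipschitz, outside the error events we obtain
\begin{equation}\label{eq:later}
d_L^{(3n_i)}(u_t,v_t)\le\Phi\big(\CQ(i,K_t]\big)+2M_1+C\qquad\text{for all }i_0\le i\le K_t .
\end{equation}

\emph{All times.} Fix an integer constant $h\ge1$ such that $3n_i\le t\exp(r^{i+h-1})$ for all $i$. Given $t'\ge t$, let $i=(\iota(t')-h)\wedge K_t$. If $i\ge i_0$, then $t'>t\exp(r^{\iota(t')-1})\ge3n_i$, and we use \eqref{eq:later}. Otherwise $\iota(t')<i_0+h$, and we use \eqref{eq:time-t}. In both cases the argument of $\Phi$ is at most $\CQ(\iota(t'),K_t]+hg(0)$. By \eqref{eq:grid} and the monotonicity of distances in time,
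\[
d_L^{(t')}(u_t,v_t)\le\Phi(Q_{t,t'})+2M_1+C .
\]

\emph{The probability of $\CE_t$.} Take $\eps=1/5$ above. For large $t$, with probability at least $1/2$ the set $G^*$ has mass at least $\alpha t$ at time $\lfloor t/2\rfloor$, and it always lies in one component. By Lemma~\ref{lem:conn}(a), any two given vertices in $(t/2,t]$ then both send an edge to $G^*$ with probability at least $(c\alpha)^2$. So $\liminf_t\P(\CE_t)>0$. Finally, $\P(\CE_t)\ge\P(u_t=v_t)>0$ for every $t$.
\end{proof}

\appendix
\section{Preliminaries}
Both models can be run as a sequence of \emph{trials}. A trial $e$ belongs to one arriving vertex and creates at most one edge from it. Given the past, it creates an edge to $x$ with probability $\lambda_e(x)W(x)$, where $\lambda_e(x)$ is deterministic.
\begin{itemize}
\item In FPA, vertex $n$ has $m$ trials. The $j$-th has $\lambda_e(x)=1/Z_{n,j}$ for all $x<n$.
\item In VPA, vertex $n$ has one trial for each $x<n$, with $\lambda_e(x)=\gamma/n$.
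\end{itemize}
All other values $\lambda_e(x)$ are zero, and a vertex that has not yet arrived has mass $a$. In both models, for $x<n$,
\[
\prod_{e\text{ trial of }n}\big(1+\lambda_e(x)\big)=1+\gamma_n,\qquad\gamma_n=\gamma/n+O(n^{-2}),
\]
where $\gamma_n>0$ does not depend on $x$. So $\Gamma_n:=\prod_{k=2}^n(1+\gamma_k)$ satisfies $cn^\gamma\le\Gamma_n\le Cn^\gamma$. A trial $e$ multiplies the expected mass of $x$ by $1+\lambda_e(x)$. Hence, for $\CF_{n-1}$-measurable $A\subseteq[n-1]$,
\begin{equation}\label{eq:mean}
\E\big[W_n(A)-W_{n-1}(A)\mid\CF_{n-1}\big]=\gamma_nW_{n-1}(A).
\end{equation}

\subsection{Lower bound}\label{app:lower}
\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Write the steps of $\pi$ as edges $y_l\to x_l$ with $x_l<y_l$, for $l\in[k]$. For each $l$, prescribe a trial $e_l$ of $y_l$. We claim that
\begin{equation}\label{eq:trials}
\P\big(e_l\text{ creates }y_l\to x_l\text{ for all }l\big)\le\prod_{l=1}^k\Big((a+1)\lambda_{e_l}(x_l)\prod_{e\text{ before }e_l}\big(1+\lambda_e(x_l)\big)\Big).
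\end{equation}
We may assume that the $e_l$ are distinct, since otherwise the probability is zero. At any moment, let $k_x\in\{0,1,2\}$ be the number of prescribed trials with target $x$ that are still to come. Put
\[
Y:=\mathbf 1\{\text{all prescribed trials so far succeeded}\}\prod_x\prod_{0\le s<k_x}\big(W(x)+s\big).
\]
Initially $Y\le(a+1)^k$, and at the end $Y$ is the indicator of the event in \eqref{eq:trials}.

A trial $e$ that is not prescribed multiplies $Y$ by $1+k_x/W(x)$ if it creates an edge to $x$, which has probability $\lambda_e(x)W(x)$. In conditional expectation it therefore multiplies $Y$ by
\[
1+\sum_xk_x\lambda_e(x)\le\prod_{l:\,e\text{ before }e_l}\big(1+\lambda_e(x_l)\big).
\]
The trial $e_l$ succeeds with probability $\lambda_{e_l}(x_l)W(x_l)$ and then divides $Y$ by the value of $W(x_l)$ before the trial. If it fails, $Y$ becomes zero. In conditional expectation it multiplies $Y$ by $\lambda_{e_l}(x_l)$. This proves \eqref{eq:trials}.

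Now sum \eqref{eq:trials} over the choices of $e_1,\dots,e_k$. The sum of the $l$-th factor telescopes to
\[
(a+1)\frac{\Gamma_{y_l}-\Gamma_{y_l-1}}{\Gamma_{x_l}}=(a+1)\frac{\gamma_{y_l}\Gamma_{y_l-1}}{\Gamma_{x_l}}\le\nu x_l^{-\gamma}y_l^{\gamma-1}.\qedhere
\]
\end{proof}

\subsection{Upper bound}\label{app:upper}
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Condition on $\CF_\ell$. By \eqref{eq:mean}, $X_n=W_n(A)/\Gamma_n$ is a martingale for $n\ge\ell$. The increment $W_n(A)-W_{n-1}(A)$ lies in $[0,m]$ in FPA, and is a sum of conditionally independent indicators in VPA. In both cases its conditional variance is at most $C$ times its conditional mean. Hence
\[
\sum_{n>\ell}\E\big[(X_n-X_{n-1})^2\big]\le CX_\ell\sum_{n>\ell}\frac{\gamma_n\Gamma_{n-1}}{\Gamma_n^2}\le CX_\ell\sum_{n>\ell}\Big(\frac1{\Gamma_{n-1}}-\frac1{\Gamma_n}\Big)=\frac{CX_\ell^2}{W_\ell(A)} .
\]
Kolmogorov's maximal inequality gives $\P(\inf_{n\ge\ell}X_n<X_\ell/2)\le4C/W_\ell(A)$. The lemma follows since $\Gamma_n/\Gamma_\ell\ge c(n/\ell)^\gamma$.
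\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Let $c'=(c_0a)\wedge1$ and $\ell=\lfloor n(c'/(2s))^{1/\gamma}\rfloor\le n$. If $\ell=0$, the claimed bound exceeds one for large $C$. Otherwise $\ell\ge cns^{-1/\gamma}$. Since $W_\ell([\ell])\ge a\ell$, Lemma~\ref{lem:growth} gives $W_n([\ell])\ge c'\ell(n/\ell)^\gamma$ except with probability $C/\ell\le Cs^{1/\gamma}/n$. The vertices of $[\ell]$ outside $H_n(s)$ have total mass at most $\ell s\le\frac12c'\ell(n/\ell)^\gamma$. So
\[
W_n(H_n(s))\ge\tfrac12c'\ell^{1-\gamma}n^\gamma\ge c_1ns^{-1/\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
The upper bound in (a) follows from \eqref{eq:mean} and Markov's inequality. We turn to the lower bounds. In FPA we have $Z_{z,j}\le Cz$. So the first edge of $z$ goes to $A$ with probability at least $c\alpha$, and given this, the second goes to $A'$ with probability at least $c\alpha'$. In VPA, $z$ sends an edge to $A$ with probability at least $1-\re^{-\gamma\alpha}\ge c\alpha$. The same holds for $A'$ with $\alpha'$, independently if the sets are disjoint. In both models, by \eqref{eq:quantile}, two such edges both have weight at most $F_L^{(-1)}(q)$ with probability at least $q^2$.
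\end{proof}

\end{document}
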